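\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ORD}{{\rm ORD}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sq}{{\mathbb S}}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Sublemma}[theorem]
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title[Cohen indestructibility of strong cardinals]{Indestructibility of strong cardinals under Cohen forcing of arbitrary length}
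\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Assuming that $\GCH$ holds and $\kappa$ is a strong cardinal, I show that there is a forcing extension in which $\kappa$ is strong and remains strong after adding any number of Cohen subsets to $\kappa$, even if this is followed by ${\leq}\kappa$-closed forcing. In contrast to the earlier results for strong and hypermeasurable cardinals, no bound on the number of Cohen sets is fixed in advance, and $\GCH$ is kept at and above $\kappa$. All strong cardinals can be prepared at once, and the preparation can be carried out below a Woodin cardinal while preserving it.
\end{abstract}

\section{Introduction}

Laver \cite{Laver} showed that a supercompact cardinal $\kappa$ can be prepared so that it remains supercompact after any ${<}\kappa$-directed closed forcing. The most familiar use of this theorem involves only the poset $\Add(\kappa,\lambda)$ for adding $\lambda$ Cohen subsets to $\kappa$. Over one fixed model, $2^\kappa$ can be raised to any height while $\kappa$ stays large. Usuba \cite[Theorem 3.1]{ADU} proved that strong compactness can also be made indestructible by every $\Add(\kappa,\lambda)$, starting from just a strongly compact cardinal. A strong cardinal already suffices to make $2^\kappa$ as large as one likes at a measurable cardinal, so one is led to the following problem.

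\begin{question}\label{question}
If $\kappa$ is a strong cardinal, is there a forcing extension in which $\kappa$ is strong and remains so after forcing with $\Add(\kappa,\lambda)$, for every $\lambda$?
\end{question}

Gitik and Shelah \cite{GitikShelah} made a strong cardinal $\kappa$ indestructible by a class of posets that includes all ${\leq}\kappa$-closed ones. Hamkins' lottery preparation \cite{Hamkins:Lottery} handles ${\leq}\kappa$-strategically closed forcing and $\Add(\kappa,1)$. The difficulty with large $\lambda$ is that lifting an embedding $j$ requires a generic filter for $j(\Add(\kappa,\lambda))$. Woodin's method (see \cite[Section 25]{Cummings:Handbook} and \cite{Hamkins:Tall}) obtains one from an auxiliary forcing that adds $\lambda$ subsets to $\kappa^+$, which cannot be done beforehand for all $\lambda$. Honzik \cite{Honzik:Cohen, Honzik:Laver} performed this forcing beforehand for a fixed $\mu$. He obtained indestructibility for $\lambda\leq\mu$ in a model where $2^{\kappa^+}=\mu$. Ben-Shalom \cite{BenShalom} showed that the auxiliary forcing is unnecessary when $\lambda=\kappa^{+\gamma}$ for a successor ordinal $\gamma<\kappa$. The tuning fork method of Friedman and Thompson \cite{FriedmanThompson}, used in \cite{FriedmanHonzik} and \cite{Cody}, needs no auxiliary forcing, but it replaces Cohen forcing by a product of Sacks forcing. I know of no earlier answer to Question \ref{question}, even if one only asks that $\kappa$ remain measurable.

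In this paper I answer Question \ref{question} affirmatively, for a somewhat wider class of extensions.

\begin{definition}
An extension $V[R]$ by ${<}\kappa$-strategically closed set forcing is \emph{Cohen at $\kappa$} if, for some $\lambda\geq 0$, it contains a $V$-generic $g\subseteq\Add(\kappa,\lambda)$ such that every $\kappa$-sequence of ordinals in $V[R]$ belongs to $V[g]$. A strong cardinal $\kappa$ is \emph{Cohen indestructible} if it is strong in every extension that is Cohen at $\kappa$.
\end{definition}

This covers $\Add(\kappa,\lambda)$, every ${\leq}\kappa$-strategically closed poset, and the products and two-step iterations of one poset of each kind.

\begin{theorem}\label{theoremmain}
Suppose $\GCH$ holds and $\kappa$ is strong. Then there is a class forcing extension in which $\kappa$ is Cohen indestructible, all regular cardinals $\gamma\geq\kappa$ remain regular, and $2^\gamma=\gamma^+$ for all cardinals $\gamma\geq\kappa$. If $\square_\mu$ holds for every singular $\mu$ of cofinality $\kappa$, then a $\kappa$-c.c.\ forcing of size $\kappa$ suffices.
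\end{theorem}

The proof takes two standard tools from Cody's version of Easton's Theorem for Woodin cardinals \cite{Cody}, which in turn builds on \cite{FriedmanHonzik}. A function $\ell$ with $j(\ell)(\kappa)=\theta$ marks the degree of strength, and the missing generic filters are built inside the extension. The main step is Lemma \ref{lemmaindex}, which gives an injection of $j(\lambda)$ into $j(\kappa)$ whose restrictions to the supports of antichains lie in the target model. A generic for $j(\Add(\kappa,\kappa))$ can then be rearranged into one for $j(\Add(\kappa,\lambda))$. The idea of rearranging Cohen generics is not new, and the first case of that lemma should be viewed as a form of Ben-Shalom's result. The new case is that of singular cardinals of cofinality $\kappa$, the first of which is $\kappa^{+\kappa}$.

As a consequence, Easton's own forcing \cite{Easton} may be used at and above a strong cardinal. The local definability assumed in \cite{FriedmanHonzik} is not needed here, although nothing is prescribed below $\kappa$.

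\begin{corollary}\label{corollaryeaston}
In the model of Theorem \ref{theoremmain}, let $F$ be any nondecreasing class function from the regular cardinals $\gamma\geq\kappa$ to the cardinals, with $\cf(F(\gamma))>\gamma$. Then the Easton product of the posets $\Add(\gamma,F(\gamma))$ preserves cofinalities, forces $2^\gamma=F(\gamma)$ for all regular $\gamma\geq\kappa$, and preserves the strongness of $\kappa$.
\end{corollary}

The construction also has a global form.

\begin{theorem}\label{theoremglobal}
Suppose $\GCH$ holds.
\begin{enumerate}
\item There is a class forcing extension in which every strong cardinal of the ground model is Cohen indestructible.
\item If $\delta$ is a Woodin cardinal, then there is a forcing extension in which $\delta$ is Woodin and every ${<}\delta$-strong cardinal of the ground model is Cohen indestructible in the sense of $V_\delta$.
\end{enumerate}
\end{theorem}

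\section{Preliminaries for the Proof of Theorem \ref{theoremmain}}

Throughout this section $\GCH$ holds in $V$. Conditions in $\Add(\kappa,Y)$ are partial functions from $Y\times\kappa$ to $2$ of size less than $\kappa$, and I identify a generic filter with its union. A poset is \emph{${\leq}\theta$-strategically closed} if player II, who moves at even and limit stages, has a winning strategy in the game of building a descending sequence of length $\theta+1$. Such a poset is ${\leq}\theta$-distributive. It is \emph{${<}\alpha$-strategically closed} if this holds for all $\theta<\alpha$.

\subsection{Lifting embeddings}

Let $\theta>\kappa$ be a successor cardinal. By a \emph{$\theta$-strongness embedding} for $\kappa$ I mean an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\theta$, $H(\theta)\subseteq M$ and
\begin{equation}\label{seeds}
M=\{j(h)(a)\mid h:V_\kappa\to V,\ a\in H(\theta)\}.
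\end{equation}
Condition (\ref{seeds}) can always be arranged by passing to a factor embedding, and this does not change $j(A)\cap H(\theta)$ for any $A$. It says that $j$ is the ultrapower by an extender whose measures live on $V_\kappa$. Since $H(\theta)$ is closed under $\kappa$-sequences, so is $M$. I call $\kappa$ \emph{$\theta$-strong} if it has such an embedding. Thus $\kappa$ is strong just in case it is $\theta$-strong for all $\theta$.

The following standard facts will be used freely (see \cite{Cummings:Handbook} or \cite[Section 2.1]{Cody}).

\begin{fact}\label{factlifting}
Let $j:V\to M$ be a $\theta$-strongness embedding for $\kappa$.
\begin{enumerate}
\item If $G\subseteq\P$ is $V$-generic, $H\subseteq j(\P)$ is $M$-generic and $j''G\subseteq H$, then $j$ lifts to $j:V[G]\to M[H]$. The lift satisfies (\ref{seeds}), with the same seeds $a$ and with $h$ ranging over $V[G]$. The same applies to further lifts.
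\item If $\P\in M$ is $\kappa^+$-c.c.\ in $V$ and $G\subseteq\P$ is $V$-generic, then $M[G]$ is closed under $\kappa$-sequences in $V[G]$.
\item An inner model of $\ZFC$ that contains all $\kappa$-sequences of ordinals is closed under $\kappa$-sequences.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lemmatransfer}
Let $U$ be an inner model of $W$ with the same $\kappa$-sequences of ordinals, both satisfying $\ZFC$. Let $j:U\to N$ be the ultrapower of $U$ by an extender $E\in W$ whose measures live on a set of size $\kappa$. Then in $W$ the embedding $j$ extends to $j:W\to N^*$, where $N^*$ is transitive and $N\subseteq N^*$.
\end{lemma}

\begin{proof}
Every function in $W$ from that set into $U$ belongs to $U$. So one may form the ultrapower of $W$ by $E$, and the part of it represented by functions into $U$ is $N$. In particular, its ordinals are well-founded.
\end{proof}

The next lemma is the counting argument used for the tail forcing in \cite[Section 3.1]{Cody}.

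\begin{lemma}\label{lemmatail}
Let $j:V\to M$ be a $\theta$-strongness embedding for $\kappa$, let $\Q\subseteq V_\kappa$ be a poset, and suppose $j(\Q)$ factors in $M$ as $\Q_0*\dot\T$. Let $W$ be a forcing extension of $V$ containing an $M$-generic $H\subseteq\Q_0$. Suppose $M[H]$ is closed under $\kappa$-sequences in $W$ and $\T$ is ${\leq}\theta$-strategically closed in $M[H]$. Then $W$ contains an $M[H]$-generic filter for $\T$.
\end{lemma}

\begin{proof}
It is enough to meet the quotient $D/H$ of each dense open $D\subseteq j(\Q)$ in $M$. Every such $D$ has the form $j(h)(a)$, where $a\in H(\theta)$ and $h$ is one of the $\kappa^+$ functions from $V_\kappa$ to the power set of $\Q$. For fixed $h$, the quotients of the dense open sets $j(h)(a)$ form a family of size at most $\theta$ in $M[H]$, so their intersection $D_h$ is dense.

In $W$, play the closure game on $\T$ for $\kappa^+$ moves. Let II follow a winning strategy in $M[H]$, and let I enter the sets $D_h$ one after another. Each proper initial segment of the play belongs to $M[H]$, so the play can always be continued. It generates the required filter.
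\end{proof}

\subsection{Sparse iterations}

Let $\delta$ be inaccessible or $\ORD$. Call an Easton support iteration $\P=\langle\P_\alpha,\dot\Q_\alpha\mid\alpha<\delta\rangle$ \emph{sparse} if for every $\alpha<\delta$ one has $\P_\alpha\in V_\delta$, the poset $\dot\Q_\alpha$ is forced to be ${<}\alpha$-strategically closed, and $\dot\Q_\alpha$ is trivial unless $\alpha$ is a limit cardinal of uncountable cofinality. Let $C_\P$ be the club of $\beth$-fixed points $\nu<\delta$ such that $\P_\alpha\in V_\nu$ for all $\alpha<\nu$. I regard a condition with bounded support as a condition in an initial segment of $\P$.

The usual facts on Easton iterations \cite[Section 7]{Cummings:Handbook} give the following. If $\kappa\in C_\P$ is Mahlo, then $\P_\kappa\subseteq V_\kappa$ is $\kappa$-c.c. If $\theta$ is regular, $|\P_\alpha|\leq\theta$, and the stages in $[\alpha,\theta]$ are trivial, then the remainder of the iteration is ${\leq}\theta$-strategically closed in $V^{\P_\alpha}$. In particular, this applies to $\alpha=\nu$ and $\theta=\nu^{++}$ when $\nu\in C_\P$ has cofinality $\omega$, because then $\P_\nu\in H(\nu^{++})$. A sparse iteration of length $\ORD$ preserves $\ZFC$.

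\begin{lemma}\label{lemmasparse}
Let $\P$ be sparse and let $G\subseteq\P$ be $V$-generic. Suppose $\kappa<\nu$ are in $C_\P$, stage $\kappa$ is trivial, and $\cf(\nu)=\omega$. Let $\theta=\nu^{++}$, and let $j:V\to M$ be a $\theta$-strongness embedding for $\kappa$ such that $j(\P)_\alpha=\P_\alpha$ for all $\alpha<\nu$. Then $j$ extends to an embedding witnessing that $\kappa$ is $\theta$-strong in $V[G]$, and $G_\nu$ is an initial segment of $j(G_\kappa)$.
\end{lemma}

\begin{proof}
Since $M$ is closed under $\omega$-sequences, it computes the inverse limit $\P_\nu$ correctly. Hence $j(\P_\kappa)\cong\P_\nu*\dot\T$, where $\T$ is ${\leq}\theta$-strategically closed in $M[G_\nu]$. Stage $\kappa$ is trivial, so $V[G]$ and $V[G_\kappa]$ have the same $\kappa$-sequences of ordinals. By Fact \ref{factlifting}, $M[G_\nu]$ is closed under $\kappa$-sequences in $V[G]$.

Lemma \ref{lemmatail} provides an $M[G_\nu]$-generic $K\subseteq\T$ in $V[G]$. Conditions in $G_\kappa$ are fixed by $j$, so $j$ lifts to $V[G_\kappa]$ with $j(G_\kappa)=G_\nu*K$. It extends to $V[G]$ by Lemma \ref{lemmatransfer}. Finally, $H(\theta)^{V[G]}=H(\theta)^{V[G_\nu]}\subseteq M[G_\nu]$.
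\end{proof}

For singular $\mu$, the principle $\square_\mu$ asserts that there are clubs $C_\gamma\subseteq\gamma$ of order type less than $\mu$, for limit $\gamma<\mu^+$, such that $C_\beta=C_\gamma\cap\beta$ whenever $\beta<\gamma$ is a limit point of $C_\gamma$. Under $\GCH$, Jensen's poset for adding such a sequence by initial segments has size $\mu^+$ and is ${\leq}\mu$-strategically closed (see \cite{CFM}). Let $\Sq$ be the Easton support iteration of these posets over all singular $\mu$ of uncountable cofinality.

\begin{lemma}\label{lemmasquare}
The iteration $\Sq$ preserves cofinalities, $\GCH$ and all strong cardinals. It forces $\square_\mu$ for every singular $\mu$ of uncountable cofinality.
\end{lemma}

\begin{proof}
At a regular cardinal $\gamma$, the iteration factors as a forcing of size at most $\gamma$ followed by a ${\leq}\gamma$-strategically closed one. The preservation of cofinalities and $\GCH$ follows in the usual way, and so each square sequence survives the later stages. The iteration is sparse and is trivial at regular cardinals. Its first $\nu$ stages are computed correctly by any inner model containing $H(\nu^{++})$. So if $\kappa$ is strong, Lemma \ref{lemmasparse} applies to every $\nu\in C_\Sq$ of cofinality $\omega$ above $\kappa$.
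\end{proof}

\subsection{Some facts concerning strong cardinals}

For an infinite cardinal $\alpha$ that is not strong, let $\ell(\alpha)$ be the least successor cardinal $\theta>\alpha$ such that $\alpha$ is not $\theta$-strong. For all other $\alpha$ let $\ell(\alpha)=0$. The following lemma, together with its proof, is adapted from \cite[Section 2.3]{Cody}.

\begin{lemma}\label{lemmamenas}
If $\kappa$ is strong, then $\ell''\kappa\subseteq\kappa$, and for every successor cardinal $\theta>\kappa^+$ there is a $\theta$-strongness embedding $j$ for $\kappa$ with $j(\ell)(\kappa)=\theta$.
\end{lemma}

\begin{proof}
That $\alpha$ is not strong is a $\Sigma_2$ assertion, and $V_\kappa\prec_{\Sigma_2}V$. This gives $\ell''\kappa\subseteq\kappa$.

Choose a $\theta$-strongness embedding $j:V\to M$ with $j(\kappa)$ as small as possible. If $\theta'\in(\kappa,\theta)$ is a successor cardinal, then an extender witnessing that $\kappa$ is $\theta'$-strong lies in $H(\theta)\subseteq M$. So $\kappa$ is $\theta'$-strong in $M$. Suppose $\kappa$ were $\theta$-strong in $M$, as witnessed by an extender $E$. Since $M$ contains $H(\theta)$ and is closed under $\kappa$-sequences, $E$ would give a $\theta$-strongness embedding $j_E$ of $V$ as well. The ordinal $j_E(\kappa)$ has size $\theta$ in $M$, so $j_E(\kappa)<j(\kappa)$. This contradicts the choice of $j$.
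\end{proof}

\subsection{Jensen matrices}

Square will be used only through the matrix in the next lemma. The construction is the standard one for a Jensen matrix (see \cite{ForemanMagidor}), with $\kappa$ in the role of $\omega$. Todorcevic \cite{Todorcevic} uses such matrices to build cofinal Kurepa families, and the last part of the proof is modeled on that argument.

\begin{lemma}\label{lemmamatrix}
Suppose $\mu$ is singular, $\cf(\mu)=\kappa$, and $\square_\mu$ holds. Then there are sets $Y_{\gamma,i}\subseteq\mu$ of size less than $\mu$, for $\gamma<\mu^+$ and $i<\kappa$, such that the following hold for every $X\subseteq\mu$ of size at most $\kappa$.
\begin{enumerate}
\item $X\subseteq Y_{\gamma,0}$ for some $\gamma$.
\item Call $\gamma$ a \emph{jump} for $X$ if some $X\cap Y_{\gamma,i}$ is not contained in any $Y_{\beta,k}$ with $\beta<\gamma$. Then $X$ has at most $\kappa$ jumps.
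\end{enumerate}
\end{lemma}

\begin{proof}
Fix a square sequence $\langle C_\gamma\rangle$ and an increasing sequence $\langle\mu_i\mid i<\kappa\rangle$ of cardinals cofinal in $\mu$, with $\mu_0\geq\kappa$. Using $\GCH$, enumerate $[\mu]^{\leq\kappa}$ as $\langle Z_\gamma\mid\gamma<\mu^+\rangle$. Let $Y_{0,i}=\emptyset$ and $Y_{\gamma+1,i}=Y_{\gamma,i}\cup Z_\gamma$. For limit $\gamma$ let
$$Y_{\gamma,i}=\begin{cases}\bigcup_{\beta\in C_\gamma}Y_{\beta,i}&\text{if }|C_\gamma|\leq\mu_i,\\ \emptyset&\text{otherwise.}\end{cases}$$
By induction, $|Y_{\gamma,i}|\leq\mu_i$ and $Y_{\gamma,i}$ increases with $i$. Clause (1) is immediate. I will need two more properties.
\begin{enumerate}
\item[(a)] If $\beta<\gamma$ and $i<\kappa$, then $Y_{\beta,i}\subseteq Y_{\gamma,k}$ for some $k<\kappa$.
\item[(b)] If $\cf(\gamma)>\kappa$, then every $Z\subseteq Y_{\gamma,i}$ of size at most $\kappa$ is contained in $Y_{\beta,i}$ for some $\beta<\gamma$.
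\end{enumerate}
Property (a) is proved by induction on $\gamma$, the successor step being clear. For limit $\gamma$, pick $\beta'\in C_\gamma$ above $\beta$. Then pick $k$ large enough that $Y_{\beta,i}\subseteq Y_{\beta',k}$ and $|C_\gamma|\leq\mu_k$. For (b), one may assume $|C_\gamma|\leq\mu_i$. There is a limit point $\beta<\gamma$ of $C_\gamma$ with $Z\subseteq\bigcup_{\beta'\in C_\gamma\cap\beta}Y_{\beta',i}$. This union equals $Y_{\beta,i}$, because $C_\beta=C_\gamma\cap\beta$.

Now suppose $X$ has more than $\kappa$ jumps, and let $\gamma<\mu^+$ be the supremum of the first $\kappa^+$ of them. By (b), for each $k<\kappa$ there is a $\beta_k<\gamma$ with $X\cap Y_{\gamma,k}\subseteq Y_{\beta_k,k}$. Choose a jump $\gamma'<\gamma$ above all the $\beta_k$. By (a), for each $i$ there is a $k$ with
$$X\cap Y_{\gamma',i}\subseteq X\cap Y_{\gamma,k}\subseteq Y_{\beta_k,k}.$$
So $\gamma'$ is not a jump, a contradiction.
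\end{proof}

\section{Proof of Theorem \ref{theoremmain}}\label{sectionproof}

Suppose $\GCH$ holds and $\kappa$ is strong. By Lemma \ref{lemmasquare}, I may assume that $\square_\mu$ holds for every singular $\mu$ of cofinality $\kappa$.

The preparation is Hamkins' lottery preparation \cite{Hamkins:Lottery} relative to $\ell$. Recall that the lottery sum of a family of posets is their disjoint union with a new greatest element, so that a generic filter selects one poset and forces with it. Define an Easton support iteration $\P=\langle\P_\alpha,\dot\Q_\alpha\mid\alpha\in\ORD\rangle$ as follows.
\begin{enumerate}
\item If $\alpha$ is inaccessible, $\ell''\alpha\subseteq\alpha$ and $\ell(\alpha)\neq0$, then $\dot\Q_\alpha$ names the lottery sum of all ${<}\alpha$-strategically closed posets in $H(\ell(\alpha))$, as computed in $V^{\P_\alpha}$.
\item Otherwise $\dot\Q_\alpha$ names the trivial poset.
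\end{enumerate}
This iteration is sparse, and $\kappa\in C_\P$ by Lemma \ref{lemmamenas}. Only $\P_\kappa$ is used in this section. Let $G\subseteq\P_\kappa$ be $V$-generic. Since $\P_\kappa$ is $\kappa$-c.c.\ and has size $\kappa$, it preserves regular cardinals and $\GCH$ at and above $\kappa$. The cardinal $\kappa$ remains inaccessible. I will show that it is Cohen indestructible in $V[G]$.

Let $W=V[G][R]$ be an extension of $V[G]$ that is Cohen at $\kappa$, obtained by forcing with $\R$. Let $g\subseteq\Add(\kappa,\lambda)$ witness this. Fix a successor cardinal $\theta$ above $\kappa^+$ and $\lambda^+$, large enough that $H(\theta)^{V[G]}$ contains $\R$ together with strategies witnessing its strategic closure. It suffices to show that $\kappa$ is $\theta$-strong in $W$. By Lemma \ref{lemmamenas}, there is a $\theta$-strongness embedding $j:V\to M$ with $j(\ell)(\kappa)=\theta$. Since $\P_\kappa*\dot\R$ may be taken in $H(\theta)$, one has
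\begin{equation}\label{agreement}
H(\theta)^{V[G]}\subseteq M[G]\quad\text{and}\quad H(\theta)^W\subseteq M[G][R].
\end{equation}
In particular $g\in M[G][R]$.

\subsection{Lifting $j$ through $G$}

By (\ref{agreement}), $\R$ is one of the posets in the lottery at stage $\kappa$ of $j(\P_\kappa)$. So $R$ determines an $M[G]$-generic filter for that stage. Every later nontrivial stage is closed under $j(\ell)$ and therefore lies above $\theta$.

Let $\Q=\P_\kappa*\dot{\Add}(\kappa,\kappa)$. By the chain condition, I may regard $\Q$ as a subset of $V_\kappa$. The part of $j(\Q)$ after stage $\kappa$ consists of the remainder of $j(\P_\kappa)$, followed by $\Add(j(\kappa),j(\kappa))$. It is ${\leq}\theta$-strategically closed in $M[G][R]$.

Every $\kappa$-sequence of ordinals in $W$ belongs to $V[G][g]$. Since $\P_\kappa*\dot{\Add}(\kappa,\lambda)$ is $\kappa^+$-c.c., it belongs to $M[G][g]$, and hence to $M[G][R]$. Thus $M[G][R]$ is closed under $\kappa$-sequences in $W$, and Lemma \ref{lemmatail} applies. It yields in $W$ an $M[G][R]$-generic $K$ for the remainder of $j(\P_\kappa)$, together with a function
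$$c:j(\kappa)\times j(\kappa)\to2$$
that is generic for $\Add(j(\kappa),j(\kappa))$ over the model $N=M[G][R][K]$. Since $j$ fixes the conditions in $G$, it lifts to
$$j:V[G]\to N.$$
Note that $N$, too, is closed under $\kappa$-sequences in $W$.

\subsection{Reindexing $j(\lambda)$}

This part of the argument takes place in $V$ and concerns only the original embedding $j:V\to M$. Let me begin with a covering property. For every ordinal $\mu$,
\begin{equation}\label{cover}
\begin{gathered}
\text{if $Z\in M$, $Z\subseteq j(\mu)$ and $|Z|^M\leq j(\kappa)$,}\\
\text{then $Z\subseteq j(X)$ for some $X\in[\mu]^{\leq\kappa}$.}
\end{gathered}
\end{equation}
Indeed, write $Z=j(h)(a)$ with $h:V_\kappa\to[\mu]^{\leq\kappa}$, and let $X=\bigcup\ran(h)$.

\begin{lemma}\label{lemmaindex}
There is an injection $\pi:j(\lambda)\to j(\kappa)$ in $V$ such that $\pi\restrict j(X)\in M$ for every $X\in[\lambda]^{\leq\kappa}$.
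\end{lemma}

\begin{proof}
Call a set of ordinals $Y$ \emph{reducible} if there is an injection $\pi:j(Y)\to j(\kappa)$ such that $\pi\restrict j(X)\in M$ for every $X\in[Y]^{\leq\kappa}$. The identity map shows that $\kappa$ is reducible. If $\pi$ works for $Y$ and $b:Y'\to Y$ is injective, then $\pi\circ j(b)$ works for $Y'$. So reducibility depends only on cardinality, and all sets of size at most $\kappa$ are reducible.

\begin{sublemma}\label{sublemmaunion}
Let $\tau\leq j(\kappa)$, and let $\langle Y_\alpha\mid\alpha<\tau\rangle$ be a sequence of reducible subsets of $Y$ with $j(Y)=\bigcup_{\alpha<\tau}j(Y_\alpha)$. For $\zeta\in j(Y)$, let $\alpha(\zeta)$ be the least $\alpha$ with $\zeta\in j(Y_\alpha)$. Suppose that for every $X\in[Y]^{\leq\kappa}$ the set
$$a_X=\{\alpha(\zeta)\mid\zeta\in j(X)\}$$
has size at most $\kappa$. Then $Y$ is reducible.
\end{sublemma}

\begin{proof}
Choose a witness $\pi_\alpha$ for each $Y_\alpha$, and fix a bijection $p:j(\kappa)\times j(\kappa)\to j(\kappa)$ in $M$. Define
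$$\pi(\zeta)=p\bigl(\alpha(\zeta),\pi_{\alpha(\zeta)}(\zeta)\bigr).$$
This is an injection from $j(Y)$ to $j(\kappa)$. Let $X\in[Y]^{\leq\kappa}$. Each function $\pi_\alpha\restrict j(X\cap Y_\alpha)$ belongs to $M$. As $M$ is closed under $\kappa$-sequences, so does the family
$$\langle\pi_\alpha\restrict j(X\cap Y_\alpha)\mid\alpha\in a_X\rangle.$$
For $\zeta\in j(X)$, the ordinal $\alpha(\zeta)$ is the least $\alpha\in a_X$ such that $\zeta$ is in the domain of the $\alpha$-th member of this family. Hence $M$ can compute $\pi\restrict j(X)$.
\end{proof}

I now show by induction that every cardinal $\mu$ with $\kappa<\mu\leq\lambda$ is reducible. Note that $\mu^+<j(\kappa)$.

\emph{Case 1: $\cf(\mu)\neq\kappa$.} Here $j$ is continuous at $\mu$. This follows from elementarity if $\cf(\mu)<\kappa$, and from (\ref{cover}) if $\cf(\mu)>\kappa$. Let $Y_\alpha=\alpha$ for $\alpha<\mu$. These sets are reducible by the induction hypothesis, and their images cover $j(\mu)$.

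Let $X\in[\mu]^{\leq\kappa}$ and $\alpha\in a_X$. Then $j(X\cap\alpha)\neq j(X\cap\beta)$, and so $X\cap\alpha\neq X\cap\beta$, for every $\beta<\alpha$. Since $X$ has at most $\kappa$ initial segments, $|a_X|\leq\kappa$. Sublemma \ref{sublemmaunion} shows that $\mu$ is reducible.

\emph{Case 2: $\cf(\mu)=\kappa$.} Now $j$ is discontinuous at $\mu$, and I use the sets $Y_{\gamma,i}$ of Lemma \ref{lemmamatrix} in place of initial segments. Order the pairs $(\gamma,i)$ lexicographically, in order type $\mu^+$. Each $Y_{\gamma,i}$ has size less than $\mu$, so it is reducible. By (\ref{cover}) and Lemma \ref{lemmamatrix}(1), the sets $j(Y_{\gamma,i})$ cover $j(\mu)$.

Let $X\in[\mu]^{\leq\kappa}$ and $\zeta\in j(X)$, and let $(\gamma,i)$ be the least pair with $\zeta\in j(Y_{\gamma,i})$. If $X\cap Y_{\gamma,i}$ were contained in some $Y_{\beta,k}$ with $\beta<\gamma$, then $\zeta$ would belong to $j(Y_{\beta,k})$. So $\gamma$ is a jump for $X$. By Lemma \ref{lemmamatrix}(2), at most $\kappa$ pairs arise in this way. Again Sublemma \ref{sublemmaunion} shows that $\mu$ is reducible.

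It follows that $\lambda$ is reducible, as required.
\end{proof}

\subsection{Lifting $j$ through $\Add(\kappa,\lambda)$}

Working in $W$, I rearrange the columns of $c$ according to $\pi$, and then correct the result so that it agrees with $g$. The correction is Woodin's modification of a generic filter (see \cite[Section 25]{Cummings:Handbook}). Define functions $c^*$ and $g^*$ on $j(\lambda)\times j(\kappa)$ by $c^*(\zeta,\xi)=c(\pi(\zeta),\xi)$ and
$$g^*(\zeta,\xi)=\begin{cases}g(\alpha,\xi)&\text{if $\zeta=j(\alpha)$ and $\xi<\kappa$,}\\ c^*(\zeta,\xi)&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{lemmageneric}
The conditions of $\Add(j(\kappa),j(\lambda))^N$ that are subsets of $g^*$ form an $N$-generic filter.
\end{lemma}

\begin{proof}
They clearly form a filter. Let $A\in N$ be a maximal antichain. In $N$ the antichain has size at most $j(\kappa)$, so its conditions mention at most $j(\kappa)$ columns. The model $N$ is an extension of $M$ by forcing of size $j(\kappa)$, so this set of columns is covered by a set of size at most $j(\kappa)$ in $M$. By (\ref{cover}), there is an $X\in[\lambda]^{\leq\kappa}$ in $V$ such that $A$ is a maximal antichain of $\Add(j(\kappa),j(X))^N$. It now suffices to show that the restriction of $g^*$ to $j(X)\times j(\kappa)$ is $N$-generic for this poset.

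The map $\pi\restrict j(X)$ belongs to $N$. It induces an isomorphism in $N$ between $\Add(j(\kappa),j(X))$ and $\Add(j(\kappa),\pi''j(X))$, which is a factor of $\Add(j(\kappa),j(\kappa))$. Since $c$ is $N$-generic, so is the restriction of $c^*$ to $j(X)\times j(\kappa)$.

Let $d$ be the set of points of $j(X)\times j(\kappa)$ at which $g^*$ and $c^*$ differ. Since $j''\lambda\cap j(X)=j''X$, one has $d\subseteq j''X\times\kappa$. Thus $|d|\leq\kappa$, and so $d\in N$. Flipping the bits in $d$ is an automorphism of $\Add(j(\kappa),j(X))$ in $N$. It carries the restriction of $c^*$ to the restriction of $g^*$, which is therefore $N$-generic as well.
\end{proof}

Each condition $q\subseteq g$ has size less than $\kappa$, so
$$j(q)=\{((j(\alpha),\xi),v)\mid((\alpha,\xi),v)\in q\}\subseteq g^*.$$
Hence $j$ lifts in $W$ to $j:V[G][g]\to N[g^*]$.

\subsection{Verifying strongness}

By Fact \ref{factlifting}(1), the lifted embedding is the ultrapower of $V[G][g]$ by an extender in $W$ whose measures live on a set of size $\kappa$. The models $V[G][g]$ and $W$ have the same $\kappa$-sequences of ordinals. So Lemma \ref{lemmatransfer} extends $j$ to an embedding $j:W\to N^*$, definable in $W$, with $N[g^*]\subseteq N^*$. Its critical point is $\kappa$, it satisfies $j(\kappa)>\theta$, and by (\ref{agreement}),
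$$H(\theta)^W\subseteq M[G][R]\subseteq N^*.$$
Thus $\kappa$ is $\theta$-strong in $W$. Since $\theta$ can be taken arbitrarily large, Theorem \ref{theoremmain} is proved. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{corollaryeaston}]
The model satisfies $\kappa^{<\kappa}=\kappa$ and $\GCH$ at and above $\kappa$. So Easton's argument \cite{Easton} shows that the product preserves cofinalities and realizes $F$. Fix a successor cardinal $\theta>\kappa$. The product of the factors in $[\kappa,\theta]$ is $\Add(\kappa,F(\kappa))$ times a ${\leq}\kappa$-closed poset. By Easton's Lemma it gives an extension that is Cohen at $\kappa$, and so $\kappa$ is strong there. The remaining factors add no $\theta$-sequences of ordinals to that extension. By Lemma \ref{lemmatransfer}, $\kappa$ is $\theta$-strong in the final model.
\end{proof}

\section{Proof of Theorem \ref{theoremglobal}}

\subsection{Preparing all strong cardinals}

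After forcing with $\Sq$, I may assume that $\square_\mu$ holds for every singular $\mu$ of uncountable cofinality. Let $G$ be $V$-generic for the whole iteration $\P$ of Section \ref{sectionproof}, and let $\kappa$ be strong in $V$. By that section, $\kappa$ is Cohen indestructible in $V[G_\kappa]$. Since $\ell(\kappa)=0$, stage $\kappa$ is trivial. So the rest of the iteration is ${\leq}\kappa$-strategically closed.

Let $V[G][R]$ be Cohen at $\kappa$ over $V[G]$, as witnessed by $\R$ and $g\subseteq\Add(\kappa,\lambda)$, and let $\theta>\kappa$ be a successor cardinal of $V[G][R]$. Choose $\nu\in C_\P$ of cofinality $\omega$ above $\theta$, $\lambda$ and the rank of $\R$. The iteration after $\nu$ adds no $\nu$-sequences of ordinals. Hence $\R$ belongs to $V[G_\nu]$ and is ${<}\kappa$-strategically closed there. A $\nu$-sequence of ordinals in $V[G][R]$ has an $\R$-name of size at most $\nu$, so it belongs to $V[G_\nu][R]$. In particular, $g\in V[G_\nu][R]$.

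Let me check that $V[G_\nu][R]$ is Cohen at $\kappa$ over $V[G_\kappa]$. It is an extension by ${<}\kappa$-strategically closed forcing. Each of its $\kappa$-sequences of ordinals lies in $V[G][g]$, and so has a nice $\Add(\kappa,\lambda)$-name of size at most $\kappa$ in $V[G]$. That name belongs to $V[G_\kappa]$, so the sequence belongs to $V[G_\kappa][g]$.

Thus $\kappa$ is strong in $V[G_\nu][R]$. By Lemma \ref{lemmatransfer}, it is $\theta$-strong in $V[G][R]$. This proves (1).

\subsection{Preserving a Woodin cardinal}

Suppose $\delta$ is Woodin, and carry out the preceding construction in $V_\delta$. This is a sequence of two sparse iterations of length $\delta$, and $\GCH$ still holds after the first. Each is trivial at every ${<}\delta$-strong cardinal. By (1), applied in $V_\delta$, it only remains to prove the following lemma.

\begin{lemma}
Suppose $\GCH$ holds, $\delta$ is Woodin, and $\P$ is a sparse iteration of length $\delta$ that is trivial at every ${<}\delta$-strong cardinal. Then $\delta$ is Woodin in $V[G]$ for every $V$-generic $G\subseteq\P$.
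\end{lemma}

\begin{proof}
I follow Cody's method of choosing $\kappa$ to be strong for a name together with the iteration. Two characterizations of Woodinness for an inaccessible $\delta$ are used (see \cite[Theorem 26.14]{Kanamori} and \cite[Section 2.3]{Cody}). The first is that for every $B\subseteq V_\delta$ there are stationarily many $\kappa<\delta$ which, for every successor cardinal $\theta\in(\kappa,\delta)$, have a $\theta$-strongness embedding with $j(B)\cap H(\theta)=B\cap H(\theta)$. The second is that for every $A\subseteq\delta$ there is a $\kappa<\delta$ which, for arbitrarily large $\nu<\delta$, is the critical point of an embedding with $j(\kappa)>\nu$ and $j(A)\cap\nu=A\cap\nu$.

The poset $\P$ is $\delta$-c.c.\ and preserves the inaccessibility of $\delta$. Let $A=\dot A^G\subseteq\delta$. For $\alpha<\delta$, choose a maximal antichain $D_\alpha\in V_\delta$ of conditions deciding $\check\alpha\in\dot A$. Let $D_\alpha^+$ consist of those that decide it positively, and put
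$$B=\{(\alpha,\P_\alpha,D_\alpha,D_\alpha^+)\mid\alpha<\delta\}.$$
Choose $\kappa\in C_\P$ as in the first characterization for this $B$. Then stage $\kappa$ is trivial.

There are arbitrarily large $\nu\in C_\P$ of cofinality $\omega$ such that $D_\alpha\in V_\nu$ for all $\alpha<\nu$. For such a $\nu>\kappa$, take a $\nu^{++}$-strongness embedding $j$ for which $j(B)$ and $B$ agree on $H(\nu^{++})$. Then $j(\P)_\alpha=\P_\alpha$ for all $\alpha<\nu$. By Lemma \ref{lemmasparse}, $j$ extends to $V[G]$ in such a way that $G_\nu$ is an initial segment of $j(G)$. For $\alpha<\nu$, the sets $j(B)$ and $B$ have the same $\alpha$-th entry, and $j(G)$ and $G$ meet $D_\alpha$ in the same condition. Therefore $j(A)\cap\nu=A\cap\nu$, and the second characterization holds in $V[G]$.
\end{proof}

This finishes the proof of Theorem \ref{theoremglobal}. \hfill$\Box$

\section{Conclusion and some open questions}

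The class forcing in Theorem \ref{theoremmain} serves only to supply the matrices of Lemma \ref{lemmamatrix}, and these are used only in Case 2 of Lemma \ref{lemmaindex}. No square principle is needed for $\lambda<\kappa^{+\kappa}$. I do not know whether one is needed beyond that point.

\begin{question}
Assuming only $\GCH$, does the lottery preparation make every strong cardinal Cohen indestructible?
\end{question}

The preparation used here leaves many measurable cardinals below $\kappa$. Indestructible measurability by itself does not seem to require them.

\begin{question}
Starting from a strong cardinal, can one obtain a model in which the least measurable cardinal $\kappa$ remains measurable after forcing with $\Add(\kappa,\lambda)$, for every $\lambda$?
\end{question}

\end{document}
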